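\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathbf d}
\newcommand{\G}{\Gamma}
\newcommand{\FP}{\operatorname{FPdim}}
\begin{document}
\title{Spherical Fusion Categories of Global Dimension $pq$ are Weakly
Integral unless $5\mid pq$ or $|p-q|=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Our subject is the classification of complex spherical fusion categories
$\C$ by their global dimension $\dim\C=\sum_X d_X^2$. We prove that if
$\dim\C=pq$ for distinct primes $p,q$, then $\C$ is weakly integral, unless
one of the primes is $5$ or the two primes differ by $4$. Outside these two
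families $\C$ is therefore group-theoretical or a Tambara--Yamagami
category. Both exceptions occur; the second one begins in dimension $21$.

Semisimple Hopf algebras of dimension $pq$ were classified in \cite{eg2}, and
fusion categories of \emph{Frobenius--Perron} dimension $pq$ in \cite{ego}.
Fixing the global dimension is a much weaker condition, since the $d_X$ may
be irrational and $\FP\C$ is not known in advance. Ostrik \cite{o2} raised
this classification problem and solved it for the integers up to $5$. Prime
dimensions are studied in \cite{sc,my}. For composite dimensions, Yu treated
small values \cite{y1} and, for \emph{braided} categories, the dimensions
$p^2$ and $2p$ \cite{y2,y3}. We know of no infinite family of composite
dimensions that had been settled without a braiding.

The plan comes from Etingof and Gelaki \cite{eg2}: pass to the Drinfeld
center, where the dimensions of simple objects divide $pq$, and count. Here
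divisibility controls only the rational dimensions, so we count with the
$p$-part and the $q$-part of the $S$-matrix separately. The resulting
structure imitates Brauer's blocks of defect one \cite{b}. We reduce
indicators modulo a prime as in the proof of Cauchy's theorem in \cite{ksz},
and we use Siegel's trace bound as in \cite{sc}.

In what follows $p$ and $q$ are distinct primes, in no particular order, and
$n=pq=\dim\C$. The letter $\ell$ stands for either prime, and $\ell'$ for the
other. Let $V$ be the Hilbert space whose orthonormal basis is the set of
simple objects of the center $\ZZ$ of $\C$. We write $v(Y)$ for coordinates
and $K(X,Y)$ for matrix entries. Let $d_X,\theta_X,N_X$ be the dimension,
twist and fusion matrix of $X$. Let $S$ be the (symmetric) $S$-matrix,
$T=\operatorname{diag}(\theta_X)$, and $\dd=S\one=\sum d_XX$.

We collect the known results that we need.

\begin{Theorem}\label{known}
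\begin{enumerate}
\item {\rm \cite{e,ns}} Sending
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $s=S/n$ and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $T$ defines a
unitary representation of $G=SL_2(\Z/n^5)$ with entries in $\Q(\zeta_{n^5})$.
\item {\rm \cite[Theorem II]{dln}} Let $h\in\G=(\Z/n^5)^\times$ act on $V$ as
$\operatorname{diag}(h,h^{-1})\in G$, and on $\Q(\zeta_{n^5})$ as
$\sigma_h:\zeta\mapsto\zeta^h$. Then $h$ is a signed permutation matrix and
$\sigma_h(s)=hs$.
\item {\rm \cite{eg1,eno}} Each $d_X$ is a real algebraic integer dividing
$n$. The matrix $s$ diagonalizes each $N_Y$, and the eigenvalues are the
algebraic integers $\chi_X(Y)=S(X,Y)/d_X$.
\item {\rm \cite{ns}, \cite[Theorem 2.13]{o1}} The class $L=\sum n_YY$ of the
object of $\ZZ$ induced from the unit of $\C$ is fixed by $G$, and
$n_\one=1$. If $n_Y>0$ then $d_Y$ is totally positive. There is an object $W$
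with $n_W=1$ and $d_W=n/\FP\C$.
\item {\rm \cite{ns}} For $g\in G$ the entries of $gN_Xg^{-1}$ are algebraic
integers. For $k\ge1$, the $(Y,Z)$ entry of $sT^kN_XT^{-k}s^{-1}$ is the
trace of an operator, on a space of dimension $N_X^k(Y,Z)$, whose $k$-th
power is the scalar $\theta_Z/\theta_Y$.
\item {\rm \cite{si}} The mean of the conjugates of a totally positive
algebraic integer other than $1$ is at least $3/2$.
\end{enumerate}
\end{Theorem}

The entries in part 5 are the generalized Frobenius--Schur indicators of $X$
in the spherical category $\ZZ$, whose center is $\ZZ\boxtimes\ZZ^{\rm rev}$.

Write $G=G_p\times G_q$ and $\G=\G_p\times\G_q$, and accordingly $s=s_ps_q$
and $T=T_pT_q$. Put $A_\ell=\ell s_\ell$, so that $S=A_pA_q$. By part 2,
$\sigma_h$ acts on the representation as conjugation of $G$ by
$\operatorname{diag}(h,1)$. Hence the symmetric matrix $A_\ell$ has entries in
$\Q(\zeta_{\ell^5})$, and
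$$\sigma_h(A_\ell)=hA_\ell=A_\ell h^{-1}\qquad(h\in\G_\ell).$$
Lemmas \ref{int}--\ref{split} concern a single prime $\ell$, and there we omit
the subscript from $A_\ell$. Congruences of algebraic numbers are taken modulo
a prime ideal $\mathfrak l$ over $\ell$. We write $X\sim Y$, or
$X\sim_\ell Y$, if $A(X,Y)\not\equiv0$.

\begin{Lemma}\label{int}
The entries of $A$ are algebraic integers. The relation $\sim$ involves
exactly the objects with $d_X\not\equiv0$, and on them it is a $\G$-invariant
equivalence relation. If $X\sim Y$ then
$$A(X,Z)/d_X\equiv A(Y,Z)/d_Y\quad\text{for all }Z.$$
If $\theta_X=1$ and $d_X=\pm\ell$, then $X$ is fixed by $G_\ell$.
\end{Lemma}
\proof
Choose a power $k$ of $\ell$ which is $0$ modulo $\ell^5$ and $1$ modulo
$\ell'^5$. Then $x^k\equiv x$ for $x\in\Z[\zeta_{n^5}]$, and
$T^k=T_{\ell'}\equiv T$. All eigenvalues of the operator in Theorem
\ref{known}(5) are congruent to $\theta_Z/\theta_Y$. Thus conjugation by
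$T_{\ell'}sT_{\ell'}$ takes $N_X$ to a matrix congruent to $N_X^k$. The
relation $TsT=sT^{-1}s^{-1}$ gives
$T_{\ell'}sT_{\ell'}=s_\ell\cdot sT_{\ell'}^{-1}s^{-1}$, and the last factor
commutes with $N_X$. Hence
\begin{equation}\label{frob}
s_\ell N_Xs_\ell^{-1}\equiv N_X^k .
\end{equation}

The matrix $\sum d_XN_X=\dd\dd^t$ has square $n^2\dd\dd^t$. So
$s_\ell\dd\dd^ts_\ell^{-1}$ is integral, and it is congruent to $0$ by
(\ref{frob}). It equals $vv'^t$, where $v=s_\ell\dd$, and where
$v'=s_\ell^{-2}v$ is a signed permutation of $v$. Therefore
$v=ns_\ell^2s_{\ell'}\one$ is integral and vanishes modulo every prime over
$\ell$. Its entries lie in $\Q(\zeta_{\ell'^5})$, where $\ell$ is unramified,
so $A_{\ell'}\one$ is integral. Then so is
$A_{\ell'}X=(s_{\ell'}N_Xs_{\ell'}^{-1})A_{\ell'}\one$ for every $X$. This
holds for both primes.

In particular $A_{\ell'}$ is invertible modulo $\mathfrak l$. Since
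$A=SA_{\ell'}^{-1}$, row $X$ of $A$ is $d_X$ times the vector
$\chi_XA_{\ell'}^{-1}$. This vector is $\mathfrak l$-integral and nonzero
modulo $\mathfrak l$, and its reduction depends only on that of $\chi_X$. Now
let $D=sN_Zs^{-1}$. Conjugating (\ref{frob}) by $s_{\ell'}$ gives
$D\equiv s_\ell^{-1}D^ks_\ell$, whence $AD\equiv DA$. So $X\sim Y$ implies
$\chi_X\equiv\chi_Y$. The assertions about $\sim$ follow, $\G$-invariance
being clear from the formula for $\sigma_h(A)$.

If $d_X=\pm\ell$, then row $X$ of $s_\ell$ is integral and has length $1$ in
every embedding, so it has only one nonzero entry. Thus $X$ is an eigenvector
of $T_\ell$ and of $s_\ell^{-1}T_\ell s_\ell$. These conjugate elements
generate $G_\ell$, so both eigenvalues are $1$ when $\theta_X=1$.\qed

Call $X$ \emph{regular} if $T_\ell X=X$, and \emph{even} if $hX\ne-X$ for all
$h\in\G_\ell$. For even $X$, the orbit $o(X)=\G_\ell X$ consists of $m_X$
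basis vectors up to sign. We treat these signed vectors as simple objects;
changing the sign of $Y$ changes that of $d_Y$ and affects none of our
statements. The summands of $L$ are even, and $\G$ permutes them without
signs. If $\ell$ is odd and $X\sim X$, then $X$ is even, because $\G_\ell$
acts trivially on $\Z[\zeta_{\ell^5}]$ modulo $\mathfrak l$.

Let $\Pi$ be the projection onto the span of the regular objects, and let $E$
be the projection onto the $\G_\ell$-invariant part of this span. Write
$$\Pi A\Pi=M+J,\qquad M=EAE .$$
For regular $X,Y$, the entry $M(X,Y)$ is the mean of the conjugates of
$A(X,Y)$, and $J(X,Y)$ is the deviation from this mean.

\begin{Lemma}\label{hecke}
(a) $M=\ell P-Q$, where $P$ is the projection onto the $G_\ell$-fixed vectors
and $Q\le E$ is an orthogonal projection with $PQ=0$. In particular, for even
regular $X,Y$ in different orbits,
\begin{equation}\label{bounds}
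-1\le m_XM(X,X)\le\ell,\qquad \sqrt{m_Xm_Y}\,|M(X,Y)|\le(\ell+1)/2 .
\end{equation}
(b) If $x=\Pi x$ involves only characters of $\G_\ell$ of conductor at least
$\ell^c$, where $c\ge1$, then $\|\Pi Ax\|^2\le\ell^{2-c}\|x\|^2$.
\end{Lemma}
\proof
(a) The operator $E$ is the average over the upper triangular subgroup $B$ of
$G_\ell$. Let $P_0$ be the average over the subgroup of matrices that are
upper triangular modulo $\ell$. This subgroup has index $\ell+1$, and its
complement is $Bs_\ell B$. Hence $(\ell+1)P=P_0+M$, and we take $Q=P_0-P$.

(b) We may assume that $\G_\ell$ acts on $x$ by a single character $\chi$. Put
$u_j=\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)\in G_\ell$ and
$\varphi(j)=\langle u_jx,x\rangle$. Then $\|\Pi s_\ell x\|^2$ is the average
of $\varphi$. If $h=1+jy$ is a unit, then
$T_\ell^yu_jT_\ell^{-y/h}=\operatorname{diag}(h,h^{-1})u_{jh}$, so
$\varphi(j)=\chi(h)\varphi(jh)$. Hence the sum of $\varphi(j)$ over all $j$ of
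a given valuation less than $c$ vanishes. The remaining $j$ form a fraction
$\ell^{-c}$ of the total.\qed

\begin{Lemma}\label{pair}
Let $X,Y$ be regular.

(a) Let $\ell$ be odd, $X$ even and $A(X,Y)$ irrational. Then $Y$ is even, and
$m_X=m_Y=m$ divides $\ell-1$. We have $A(X,Y)\in\Z\pm\eta$ for a Gaussian
period $\eta\in\Z[\zeta_\ell]$ of degree $m$; in particular
$mM(X,Y)\equiv\pm1\pmod m$. At regular objects outside $o(Y)$, row $X$ has
entries in $\Z$. Finally, $J/\sqrt\ell$ maps the zero-sum vectors on $o(X)$
isometrically onto those on $o(Y)$.

(b) If $X\sim X$ and $A(X,Y)\ne0$, then $X\sim Y$.

(c) If $\ell=2$ then $J\one=0$.
\end{Lemma}
\proof
(a) Put $\alpha=A(X,Y)$, and suppose that some $h\equiv1\pmod\ell$ moves
$\alpha$. Then $\|\Pi A(X-hX)\|^2\le2$ by Lemma \ref{hecke}(b). But the orbit
of $Y$ has at least $\ell$ objects, and on it the coordinates of $A(X-hX)$
run evenly, up to sign, through the conjugates of a nonzero algebraic integer.
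Their mean square modulus is at least $1$, a contradiction.

So $\alpha$ has degree $r\mid\ell-1$, and $\alpha=\sum a_i\eta_i$ with
$a_i\in\Z$, where the $\eta_i$ are the periods of degree $r$. We have
$\operatorname{Tr}\eta_i=-1$ and
$\operatorname{Tr}(\eta_i\bar\eta_j)=\ell\delta_{ij}-(\ell-1)/r$. Hence the
variance of the conjugates of $\alpha$ is
$$\frac{\ell}{r^2}\sum_{i<j}(a_i-a_j)^2\ \ge\ \frac{\ell(r-1)}{r^2},$$
with equality only if $\alpha\in\Z\pm\eta_i$. On the other hand
$$\sum_Z|J(X,Z)|^2\le\ell\|X-EX\|^2=\ell(1-1/m_X)<\ell .$$
If $Y$ were not even, then $-\alpha$ would be conjugate to $\alpha$. The $a_i$
would come in opposite pairs, so the variance would be at least $2\ell/r$.
The orbit of $Y$ has at least $r/2$ objects, so it would contribute at least
$\ell$ to the last sum. Thus $Y$ is even, $r\mid m_Y$ and $m_Y(r-1)<r^2$. So
$m_Y=r$, and symmetrically $m_X=r$. Now both displayed estimates are
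equalities, which gives the remaining claims.

(b), (c) Row $X$ has length $\ell$ and $A(X,X)\ne0$, so its nonzero rational
entries are prime to $\ell$. Let $\alpha=A(X,Y)$ be irrational, and first let
$\ell$ be odd. If $Y\in o(X)$, then $\alpha$ is conjugate to $A(X,X)$.
Otherwise $mM(X,Y)$ is a nonzero integer by (a), of modulus less than $\ell$
by (\ref{bounds}), and $\alpha\equiv M(X,Y)$.

For $\ell=2$, take $j$ minimal with $\alpha\in\Q(\zeta_{2^j})$, and let
$\sigma_h$ generate the Galois group of this field over
$\Q(\zeta_{2^{j-1}})$. Then $\alpha-\sigma_h\alpha=2\beta$ for an algebraic
integer $\beta\ne0$. Nontrivial characters of $\G_2$ have conductor at least
$4$, so Lemma \ref{hecke}(b) gives $|2\beta|\le\|X-hX\|\le2$ in every
embedding. Hence $hX=-X$, and $\alpha=\beta$ is a root of unity. This proves
(b). It also proves (c), since $h\one\neq-\one$.\qed

In the situation of Lemma \ref{pair}(a) we call $X$ \emph{paired} and $o(Y)$
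its \emph{partner}. If the partner differs from $o(X)$ we call $X$
\emph{split}. The proof of (b) shows that a split object satisfies $X\sim X$.
We write $[X]$ for the set of regular objects equivalent to $X$.

\begin{Lemma}\label{split}
Let $X$ be split. Then $A(X,X)$ is a positive integer. There is a real vector
$w$ in the image of $Q$, with support $[X]$ and $\|w\|^2=\ell+1$, having the
following properties.
\begin{enumerate}
\item[(a)] $MX=\ell EX-w(X)w$.
\item[(b)] The restriction to $[X]$ of any vector in the image of $Q$ is a
multiple of $w$. Also $w\perp L$.
\item[(c)] For $Y\in[X]$, the number $y_Y=m_Yw(Y)^2$ is a positive integer,
and the sum of these numbers over the orbits in $[X]$ is $\ell+1$. If $Y$ is
split then $y_Y=\ell-m_YA(Y,Y)\equiv1\pmod{m_Y}$.
\item[(d)] Let $Y\in[X]$ lie outside $o(X)$ and its partner. Then
$y_Xy_Y=m_Xm_YA(X,Y)^2$. If $Y$ is split, then $\gcd(m_X,m_Y)=1$.
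\item[(e)] If in (d) $X=\one$ and $d_Y=\pm1$, then
$A(\one,Y)=d_YA(\one,\one)$.
\end{enumerate}
\end{Lemma}
\proof
Put $m=m_X\ge2$. The integer $A(X,X)$ is nonzero, hence positive by
(\ref{bounds}). The rational matrix $M$ is $\ell$-integral by Lemma
\ref{pair}(a), and $(\ell+1)Q=M^2-\ell M$. Using this formula and Lemma
\ref{pair}(a), we see that $y_Y:=m_Y(\ell+1)Q(Y,Y)$ is an integer in
$[0,\ell+1]$ for every even regular $Y$, and that $y_X\equiv1\pmod m$. Since
$P+Q\le E$,
\begin{equation}\label{y}
1\le y_X\le\ell-mA(X,X),
\end{equation}
with equality on the right only if $EX=PX+QX$.

By Lemma \ref{int}, $M^2X\equiv\lambda MX$ for some $\lambda$. Now
$Q\equiv M^2$, $QM=-Q$ and $Q(X,X)\not\equiv0$, so $\lambda\equiv-1$. Thus
$y_X\equiv-mA(X,X)\pmod\ell$, and equality holds on the right of (\ref{y}).
Hence $MX=\ell EX-(\ell+1)QX$. Let $w$ be the positive multiple of $QX$ with
$\|w\|^2=\ell+1$. This gives (a), and the support of $w$ is $[X]$ by Lemma
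\ref{pair}(b).

Let $Y\in[X]$ lie outside $o(X)$. Modulo $\ell$ the vector $QY\equiv M^2Y$ is a
multiple of $QX$, so the Gram determinant of $QX,QY$ is divisible by $\ell^2$.
Multiplying this determinant by $mm_Y(\ell+1)^2$ gives the integer
$y_Xy_Y-mm_YM(X,Y)^2$. It lies between $0$ and $(\ell-2)(\ell+1)<\ell^2$, so
it is $0$. Hence $QY=w(Y)w/(\ell+1)$ for all $Y\in[X]$. This proves (b), (c)
and the equation in (d). If $Y$ is split, that equation reads $1\equiv0$
modulo $\gcd(m_X,m_Y)$.

The two sides of (e) are congruent modulo $\ell$ by Lemma \ref{int}. By
(\ref{bounds}) they differ by at most $(\ell+1)/(2\sqrt2)+\ell/2<\ell$.\qed

We now use both primes, and we assume until Theorem \ref{main} that $\C$ is
not weakly integral and that $5\nmid n$. In particular $d_W$ is irrational. We
truncate all vectors and matrices to the objects of twist $1$, so that
$A_\ell=M_\ell+J_\ell$. It remains true that $S=A_pA_q$, that
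$A_\ell L=\ell L$, and that the operators attached to $p$ commute with those
attached to $q$. Put $\delta_\ell=A_\ell\one$. The equality $S(\one,\one)=1$
says that
\begin{equation}\label{count}
\sum_Y\delta_p(Y)\delta_q(Y)=1 .
\end{equation}
If $\G_\ell$ moves $d_W$, then $J_\ell\one\ne0$, so $\ell$ is odd and $\one$ is
paired for $\ell$. Let $H_\ell$ be the subgroup of all $h\in\G_\ell$ with
$h\one\sim_{\ell'}\one$.

\begin{Lemma}\label{proper}
Suppose that $\one$ is paired for $q$ and that $H_q\ne\G_q$. Then:

(a) every $Y$ with $Y\sim_p\one$ and $Y\sim_q\one$ lies in $\G_q\one$;

(b) $\G_q$ fixes $d_W$.
\end{Lemma}
\proof
Orbits, partners, $[\,\cdot\,]$ and the words even and split refer to $q$. Let
$o=o(\one)$, let $O$ be its partner, and put $m=|o|$. The index $m'>1$ of
$H_q$ divides $m$. Let $\Phi$ be the set of objects $p$-equivalent to a member
of $o$.

(a) On $O$ the vector $\delta_q$ takes the values $c\pm\eta_i$, each once, and
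elsewhere it is rational. The $\eta_i$ are linearly independent over
$\Q(\zeta_{p^5})$, so (\ref{count}) forces $\delta_p$ to be constant on $O$. A
nonzero constant would give $H_q=\G_q$, by Lemma \ref{pair}(b). Hence
$O\cap\Phi=\emptyset$, and $\one$ is split.

Let $Y\sim_p\one$ be even. Then $\delta_p(hY)\ne0$ exactly when $h\in H_q$. So
$m'\mid m_Y$, and $\delta_p$ is not constant on $o(Y)$. Applying $A_p$ to
$J_q^*J_q\one=q(1-E_q)\one$ gives $J_q^*J_q\delta_p=q(1-E_q)\delta_p$. Thus $Y$
is paired, and $J_q\delta_p$ is not zero on its partner. But
$J_q\delta_p=A_pJ_q\one$ vanishes on $\Phi$. So every even $Y\in\Phi$ is split
and has $m'\mid m_Y$. Now Lemma \ref{split}(d) gives $[\one]\cap\Phi=o$, which
proves (a).

Equation (\ref{count}) now reads
$\delta_q(\one)\sum_{Y\in o}\delta_p(Y)=1$. Hence
\begin{equation}\label{ones}
\delta_q(\one)=1,\qquad\sum_{Y\in o}\delta_p(Y)=1,\qquad y_\one=q-m .
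\end{equation}

(b) Suppose that $\G_q$ moves $d_W$. Fix $B\in O$, and let $\Psi$ be the set
of objects $p$-equivalent to a member of $O$; it is disjoint from $\Phi$.
Below, $h$ runs over $\G_q$ modulo the stabilizer of $\one$. For a nontrivial
character $\chi$ of this quotient put
$$a_\chi=\sum\chi(h)h\one,\qquad b_\chi=\sum\chi(h)^{-1}hB .$$
Then $J_qa_\chi=\gamma_\chi b_\chi$ with $|\gamma_\chi|=\sqrt q$, and so
$\langle A_pb_\chi,b_\chi\rangle=\langle A_pa_\chi,a_\chi\rangle$. Therefore
the functions $f(h)=A_p(hB,B)$ and $f_0(h)=A_p(h\one,\one)$, both invariant
under $h\mapsto h^{-1}$, have the same nontrivial Fourier coefficients.

From now on let $\chi$ have kernel $H_q$. Then $(A_pb_\chi)(B)=1$ by
(\ref{ones}). So $B\sim_pB$, and by Lemma \ref{int} the vector $A_pb_\chi$ is
nonzero at every object of $\Psi$. It equals $\gamma_\chi^{-1}J_qA_pa_\chi$,
and $A_pa_\chi$ is supported on $\Phi$. Hence each even object of $\Psi$ is
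paired, with partner in $\Phi$. Thus all even objects of $\Phi\cup\Psi$ are
split, with orbit size divisible by $m'$. By Lemma \ref{split}(d),
\begin{equation}\label{two}
[Y]\cap(\Phi\cup\Psi)\ \text{is $o(Y)$ together with its partner}
\end{equation}
for every even $Y\in\Phi\cup\Psi$.

Let $w$ be the vector of Lemma \ref{split} for $\one$. On $[\one]$ the vector
$A_pw$ is a multiple of $w$. Evaluating at $\one$, by (\ref{ones}) and
(\ref{two}), shows that it equals $w$ there. Evaluating at $B$ then gives
$\sum f(h)=1$. So $f=f_0$; in particular $hB\sim_pB$ only for $h\in H_q$.

Put $t=mM_q(\one,B)=-mw(\one)w(B)$. As $d_W$ is moved by $\G_q$, we have
$(A_pJ_q\one)(W)\ne0$, so $W\in\Psi$. The restriction $L'$ of $L$ to $\Psi$
satisfies $A_pL'=pL'$, by Lemma \ref{pair}(b). Hence
$$0<\sum_{Y\in\Psi}n_Yd_Y=p\sum_{Y\in\Psi}n_Y\delta_q(Y)=p\,n_Bt .$$
So $B$ occurs in $L$, and $d_B$ is totally positive. Since
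$\sigma_h(\dd)=Sh^{-1}\one$, Lemma \ref{split}(a) gives
$$\sum\sigma_h(d_B)=-mw(\one)(A_pw)(B)=t,\qquad
\sum\chi(h)^{-1}\sigma_h(d_B)=(Sa_\chi)(B)=\gamma_\chi .$$
Thus $y_\one y_B=t^2\ge q$, and so $y_B>1$. By (\ref{ones}) and Lemma
\ref{split}(c), it follows that $y_B=m+1$ and $[\one]=o\cup O$. Now $w\perp L$
says that $w(\one)=-n_Bw(B)$.

We claim that $n_B=1$. Choose $W'\in\Phi$ in the partner of $W$. The vector
$A_pw$ is supported on $\Phi\cup\Psi$ and lies in the image of $Q_q$. Its
restriction to $[W]$ is orthogonal to $L$ by Lemma \ref{split}(b). So by
(\ref{two}),
$$w(B)\sum A_p(hB,W)+n_{W'}w(\one)\sum A_p(h\one,W')=0 .$$
In each sum the nonzero terms lie in a single coset of $H_q$. So the two sums
have moduli $|(A_pb_\chi)(W)|$ and $|(A_pa_\chi)(W')|$. These are nonzero, and
they are equal because $J_qA_pa_\chi=\gamma_\chi A_pb_\chi$. Hence
$n_{W'}n_B=1$, as claimed.

Consequently $t=y_\one=y_B=m+1$ and $q=2m+1$. The conjugates of $d_B$ have mean
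$(m+1)/m$, so $m=2$ by Theorem \ref{known}(6). Then $q=5$, contrary to our
assumption.\qed

\begin{Lemma}\label{last}
Suppose that $\one$ is split for $q$, that $\G_p$ preserves $o=\G_q\one$, that
the partner $O$ contains $W$, and that $d_Y$ is rational for $Y\notin O$. Let
$a$ and $b$ be the sums of the objects in $o$ and in $O$. Put $m=|o|$ and
$\tau=\sum_{Y\in O}d_Y$. Assume one of the following.
\begin{enumerate}
\item[(i)] $p$ is odd, $m=2$, $b$ is fixed by $G_p$, and $\tau^2=n+4p$.
\item[(ii)] $o$ consists of $k\ge2$ orbits of $\G_p$, of size prime to $p$, and
the differences of their sums are fixed by $G_p$.
\end{enumerate}
Then $|p-q|=4$.
\end{Lemma}
\proof
Let $w$ be the vector of Lemma \ref{split} for $\one$ and $q$. Put
$$\delta=\delta_q(\one),\quad y=y_\one=q-m\delta,\quad y'=y_W,\quad
t=-mw(\one)w(W),\quad \alpha=A_pa .$$
Then $t^2=yy'$ and $\gcd(y,m\delta)=1$. The vector $w$ is $\G_p$-invariant. On
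$[\one]$ we have $A_pw=cw$ for a real number $c\le p$, and $c=p$ exactly when
$w$ is fixed by $G_p$. Call $Y\in[\one]$ \emph{extra} if $Y\notin o\cup O$.
Averaging $\dd=A_pA_q\one$ over $\G_q$ and using Lemma \ref{split}(a), we get
\begin{equation}\label{three}
m=q\alpha(\one)-cy,\qquad \tau=q\alpha(W)+ct,\qquad
d_Y=\frac qm\alpha(Y)+c\,\delta_q(Y)
\end{equation}
for extra $Y$. Note that $\alpha(\one)$ and $\alpha(W)$ are integers.

Assume (i). Then $\alpha(W)=0$ and $c=p$, so $\tau=pt$ and $pt^2=q+4$. Also
$py\equiv-2\pmod q$, so $q$ divides $t^2+2y$. Since $y\mid t^2$,
$$q\le t^2+2y\le3(q+4)/p .$$
If $p\ge7$, this forces $q=3$ and $p=7$. If $p=3$, it forces
$t^2+2y=q=3t^2-4$. Then $t^2-2=y$ divides the odd square $t^2$, which is
impossible.

Assume (ii). Some nontrivial character $\chi$ of $\G_q$ occurs in a
$G_p$-fixed vector supported on $o$. In the notation of the previous proof,
$Sa_\chi=p\gamma_\chi b_\chi$. Since $d_W$ is totally positive, we obtain
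\begin{equation}\label{pos}
\tau>p\sqrt q .
\end{equation}
The dimension of an extra object is a rational divisor of $n$ prime to $q$, so
it is $\pm1$ or $\pm p$. We distinguish three cases.

First, suppose that there are no extra objects. From $w\perp L$ we get
$w(W)=-w(\one)$. So $y=y'=t=(q+1)/2$, $m$ divides $(q-1)/2$, and
$c=\alpha(\one)-\alpha(W)$. Then (\ref{three}) gives $\tau=m+c\le m+p$.
Theorem \ref{known}(6) gives $\tau\ge3m/2$, so $m\le2p$, and (\ref{pos}) gives
$q<9$. As $q\ne5$, this leaves $q=7$ and $m=3$. But $p\sqrt7<p+3$ is false.

Second, suppose that $d_Y=\pm1$ for some extra $Y$. By Lemma \ref{split}(d,e),
$yy_Y=mm_Y\delta^2$, so $y\mid m_Y$ and $y_Y\ge m\delta^2$. But
$y'+y_Y\le q+1-y=m\delta+1$. Hence $\delta=y'=1$ and $m_Y=y$, and $o(Y)$ is the
only extra orbit. Now $y$ divides $q-1=y+m-1$ and $y\equiv1\pmod m$. So $y=1$,
$q=m+1$, $t=\pm1$, and $w$ is proportional to $a-tb-md_YY$. Evaluating
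$A_pw=cw$ at $\one$ gives
$$c=\alpha(\one)-t\alpha(W)-d_Y\alpha(Y).$$
By (\ref{three}), $c=q\alpha(\one)-m$ and $d_Y\alpha(Y)=m(1-\alpha(\one))$. It
follows that $\alpha(W)=0$. So $\tau=ct\le p$, because $|c|\le p$. This
contradicts (\ref{pos}).

Third, suppose that extra objects exist and that all have dimension $\pm p$. By
Lemma \ref{int} they are fixed by $G_p$. Thus $c=p$, and
$\delta_q(Y)=d_Y/p=\pm1$ for extra $Y$. So $yy_Y=mm_Y$. It follows that
$y\mid q-1$, whence $y\le(q-1)/2$. It also follows that $u=q+1-y-y'$ is a
positive multiple of $m$. Put $\kappa=w(W)/w(\one)=-t/y$. The relation
$w\perp L$ says that $y(1+\kappa)$ is the sum of $n_Y$ over the extra objects.
Hence $\kappa\ge-1$.

Put $x=p-\alpha(\one)$ and $x'=p-(A_pb)(W)$. By (ii), $x=k(p-\alpha_1)$, where
the integer $\alpha_1=\sum_{Z\in\G_p\one}A_p(Z,\one)$ is prime to $p$. Thus $x$
is a nonzero multiple of $k$. The map $J_q$ carries the fixed differences in
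(ii) to $O$, so $x'$ is a multiple of $k$ too.

The compression of $p-M_p$ to the span of $a$ and $b$ has matrix
$$\begin{pmatrix}x&-\alpha(W)\\-\alpha(W)&x'\end{pmatrix},$$
and its eigenvalues lie in $[0,p+1]$. It kills $a+\kappa b$, because $w$ and
the extra objects are fixed by $G_p$. Hence $\alpha(W)=\kappa x'$,
$x=\kappa^2x'>0$ and $x+x'\le p+1$. Now (\ref{three}) becomes
\begin{equation}\label{four}
n-qx=m+py,\qquad \tau=\kappa\bigl(q(x+x'-p)+m\bigr).
\end{equation}
If $\kappa<0$, then $x+x'\le p-1$ and $x\le x'$. So $n-qx\ge q+(p-1)q/2$. But
$m+py\le q+(p-1)y\le q+(p-1)(q-1)/2$, a contradiction.

So $\kappa>0$, and $x+x'\ge p$ because $m<q$. Two positive multiples of $k$
cannot add up to a prime, so $x+x'=p+1$. Then $\kappa a-b$ lies in the image of
$Q_p$ and is orthogonal to $L$. Thus $\kappa=1$, $x=(p+1)/2$ and $y=y'$; in
particular $p$ is odd. Substituting $q=2y+u-1$ in (\ref{four}) and in
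$y\mid q-1$ gives
$$(p-1)(u-1)=2(y+m),\qquad y\mid u-2 .$$
If $u=2$, then $m=2$ and $p=2y+5=q+4$. If $u>2$, then $y+m\le2u-2$, so $p=3$ and
$u=y+m+1$. Reducing modulo $m$ gives $m=2$, and then $y=1$ and $q=5$, which is
excluded.\qed

We can now assemble these lemmas.

\begin{Theorem}\label{main}
Let $p,q$ be distinct primes.
\begin{enumerate}
\item Let $\C$ be a spherical fusion category of global dimension $pq$, where
$5\nmid pq$ and $|p-q|\ne4$. Then $\FP\C=pq$. Hence $\C$ is group-theoretical
or a Tambara--Yamagami category.
\item There is a spherical fusion category of global dimension $pq$ which is
not weakly integral if $5\mid pq$. There is also one if $q=p+4$ and a unitary
near-group category of type $\Z/p+p$ exists, in particular if
$pq=21$, $77$ or $221$.
\end{enumerate}
\end{Theorem}
\proof
1. If $\C$ is weakly integral, then $\FP\C=pq$ by \cite{eno}, and the last
statement is the main theorem of \cite{ego}. So assume that $\C$ is not weakly
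integral and that $5\nmid n$. We must show that $|p-q|=4$.

We first show that $H_\ell=\G_\ell$ whenever $\one$ is paired for $\ell$.
Suppose that this fails for $q$. By Lemma \ref{proper}(b), $\G_q$ fixes $d_W$.
Then $\G_p$ moves $d_W$, so $H_p=\G_p$ by the same lemma applied to $p$. By
Lemma \ref{proper}(a), $\G_p\one\subset\G_q\one$. Since
$\sigma_h(\dd)=Sh^{-1}\one$, it follows that $\G_p$ fixes $d_W$, a
contradiction.

As $d_W$ is irrational, $\one$ is paired for at least one prime. Let
$\Omega=\G\one$, and let $O_\ell$ be the partner of $\one$ for $\ell$, when it
exists. We have
\begin{equation}\label{dec}
\dd=M_pM_q\one+M_pJ_q\one+J_pM_q\one+J_pJ_q\one .
\end{equation}
The last three summands are the components of $\dd$ that are moved by $\G_q$
only, by $\G_p$ only, and by both. They vanish on $\Omega$, where $\dd$ equals
$1$.

\medskip
\emph{Case 1: $\one$ is paired for $q$ but not for $p$.} For $h\in\G_q$ the
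vector $v_h=A_p(\one-h\one)$ has rational integer entries. They are divisible
by $p$, because $H_q=\G_q$. They add up to $0$ on each even $\G_q$-orbit, and
$\|v_h\|^2\le2p^2$. So if $v_h$ is nonzero on an even orbit, then
$\|v_h\|^2=2p^2$, and $\one-h\one$ is fixed by $G_p$ by Lemma \ref{hecke}(a).

This happens for some $h_0$. Indeed $(J_q\delta_p)(W)\ne0$, so $\delta_p$ is not
constant on the partner of $W$. In particular $\G_p$ fixes $\one-h_0\one$, and
hence $\one$. Moreover $\langle v_h,\one-h_0\one\rangle\ne0$ whenever
$h\one\ne\one$, so every $\one-h\one$ is fixed by $G_p$. The irrational part of
$\dd$ is therefore $pJ_q\one$. Hence $\one$ is split, $W\in O_q$, and Lemma
\ref{last}(ii) applies.

\medskip
In the remaining cases $\one$ is paired for both primes. Then $p$ and $q$ are
odd, and all members of $\Omega$ are both $p$-equivalent and $q$-equivalent.

\medskip
\emph{Case 2: one of the two groups, say $\G_p$, is not transitive on
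$\Omega$.} Let $h\in\G_q$ satisfy $h\one\notin\G_p\one$, and put
$m_p=|\G_p\one|$. If $\one$ is split for $p$, then $h\one\in O_p$ by Lemma
\ref{split}(d); otherwise $O_p=\G_p\one$. Either way $O_p\subset\Omega$, and
exactly one of $M_p(\one,\one)$ and $M_p(\one,h\one)$ is an integer. So
$$m_p\bigl(M_p(\one,\one)-M_p(\one,h\one)\bigr)$$
is a nonzero integer, and it is divisible by $p$ by Lemma \ref{int}. It is the
Rayleigh quotient of $M_p$ at $E_p(\one-h\one)$. Hence it equals $p$, and this
vector is fixed by $G_p$.

It follows that $M_pJ_q\one=pJ_qE_p\one\ne0$. This vector vanishes on $\Omega$,
so $O_q$ is disjoint from $\Omega$. Thus $\one$ is split for $q$, and
$\Omega=\G_q\one$ by Lemma \ref{split}(d). Now $J_p\one$ is a zero-sum vector on
$\Omega$. So in (\ref{dec}) the third summand is zero, and the second and
fourth are supported on $O_q$. Again Lemma \ref{last}(ii) applies.

\medskip
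\emph{Case 3: $\G_p$ and $\G_q$ are both transitive on $\Omega$.} Put
$m=|\Omega|$. The two middle summands of (\ref{dec}) are zero.

The group $\G_p$ permutes $O_q$ without signs. This is clear if $O_q=\Omega$.
Otherwise $\G_p$ preserves the span of $O_q$ and fixes the vector $w$, which is
a nonzero constant on $O_q$. The map $J_q$ identifies the zero-sum vectors on
$\Omega$ and on $O_q$, and it commutes with $G_p$. Hence $O_q$ is a single
$\G_p$-orbit and is paired for $p$. Call its partner $O_*$. Symmetrically, $O_*$
is the partner of $O_p$ for $q$. By (\ref{dec}), $d_Y$ is irrational exactly for
$Y\in O_*$. So $W\in O_*\ne\Omega$, and therefore $O_p\ne O_q$.

Suppose that $m\ge3$. The characters $(\chi_p,\chi_q)$ of $\G$ that occur in the
span of $\Omega$ form a cyclic group of order $m$, and both projections are
injective on it. The same characters occur for $O_*$. Take a generator. Then
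$(\chi_p,\chi_q^{-1})$ occurs for $O_q$ and its inverse occurs for $O_p$, but
neither belongs to the group. So $\Omega,O_p,O_q,O_*$ are distinct, and all are
split for both primes.

By Lemma \ref{split}(d), $\delta_p$ vanishes on $O_q\cup O_*$ and $\delta_q$
vanishes on $O_p$. Let $Y\notin\Omega$ contribute to (\ref{count}). Then $d_Y$
is a rational divisor of $n$ prime to $n$, so $d_Y=\pm1$. By Lemma
\ref{split}(e), $Y$ contributes $\delta_p(\one)\delta_q(\one)\ge1$, as does each
member of $\Omega$. The sum in (\ref{count}) is then at least $m$, a
contradiction.

So $m=2$. The two periods of degree $2$ differ by $\sqrt{\pm\ell}$, and $d_W$
is real. Hence $d_W=(\tau\pm\sqrt n)/2$ with $\tau\in\Z$. Its norm
$\nu=(\tau^2-n)/4$ is a positive divisor of $n^2$. If $\nu=1$, then
$(\tau-2)(\tau+2)=pq$, and so $|p-q|=4$.

Otherwise we may assume that $p\mid\nu$. Then $W\not\sim_pW$, so $W$ is not
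split for $p$, and $O_*=O_q$. Thus $\one$ and $W$ are split for $q$, and
$q\nmid\nu$. Since $p\mid\tau$, we get $\nu=p$. Finally, $2M_p(W,W)$ is an odd
multiple of $p$, hence equals $p$ by (\ref{bounds}). So the sum of the objects
in $O_*$ is fixed by $G_p$, and Lemma \ref{last}(i) applies. This proves part 1.

\medskip
2. For $q=5$, take the product of $\operatorname{Vec}_{\Z/p}$ with the
Fibonacci category and its Galois conjugate; the last two factors form the
example of dimension $5$ in \cite{o2}.

Now let $q=p+4$, and let $\mathcal N$ be a unitary near-group category of type
$\Z/p+p$. Its simple objects are the elements $g\in\Z/p$ and an object $\rho$
with $\rho^2=\sum g+p\rho$. Such categories exist for $p=3,7,13$, and their
group $\Z/p$ lifts to a group of invertible objects of the center
\cite{i,evg}. We have $d=d_\rho=(p+\sqrt{pq})/2$ and
$\dim\mathcal N=p(2+d)$.

Choose a Galois automorphism $\sigma$ which inverts $\zeta_p$ and negates
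$\sqrt{pq}$. The twists of the lifted objects are $p$-th roots of unity. So the
objects $g\boxtimes g$ in the center of $\mathcal N\boxtimes\mathcal N^\sigma$
have twist $1$ and dimension $1$. They span a copy of
$\operatorname{Rep}(\Z/p)$ which embeds in
$\mathcal N\boxtimes\mathcal N^\sigma$. The de-equivariantization \cite{dgno} is
a spherical fusion category of global dimension
$$p(2+d)(2+\sigma d)=p(p+4).$$
Its Frobenius--Perron dimension $p(2+d)^2$ is irrational.\qed

Near-group categories for all cyclic groups have been announced in \cite{rw}.
Granting this, the exceptional set in part 1 is exact; nothing above depends on
it. We have not classified the categories in the exceptional dimensions, and we
make no claim about categories without a spherical structure.

\end{document}
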